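\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Real interpolation without a trace]{Real interpolation and the Marcinkiewicz theorem on non-tracial von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the real interpolation spaces between a von Neumann algebra $M$ and its predual, for every faithful normal state and each of Kosaki's embeddings, in terms of a singular value function which extends the tracial one. This gives a weak $L^1$-norm in type III and a Marcinkiewicz theorem for Haagerup's $L^p$-spaces, valid for maps that need not commute with the modular group. We also prove that if $M$ is not finite and $p\neq2$, then no embedding of $M$ into its predual produces $L^p(M)$ by the real method, even up to isomorphism. This applies to all non-Kac compact quantum groups.
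\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a von Neumann algebra with a faithful normal tracial state, and let $\mu_t(x)$ denote the generalized singular values of $x$ \cite{FK86}. The real interpolation spaces between $M$ and its predual are described by
\begin{equation}\label{eq-tracial}
\norm{x}_{(M,L^1(M))_{\frac1p,q}}\approx\left(\int_0^\infty\big(t^{\frac1p}\mu_t(x)\big)^q\frac{dt}{t}\right)^{\frac1q},
\end{equation}
and the choice $q=p$ gives back $L^p(M)$ \cite{PX03}. This formula underlies the noncommutative {\it Marcinkiewicz theorem}, which turns weak type estimates, such as the one for martingale transforms \cite{Ra02}, into $L^p$-estimates.

For a non-tracial state $\varphi$, Haagerup's spaces $L^p(M)$ are still given by the complex method \cite{Ko84}, but the real method may give something else. An example on $B(\ell^2)$ appears in \cite[Example 3.3]{PX03}. Youn deduced from his strong Haagerup inequalities that the two methods disagree on every non-Kac free orthogonal quantum group \cite[Theorem 4.6]{Yo21}. In the introduction of \cite{HJX10}, Haagerup, Junge and Xu point to two drawbacks of the type III theory: the failure of real interpolation, and the absence of a reasonable weak $L^1$-space on which to base a Marcinkiewicz theorem. Their reduction method avoids both for maps which commute with the modular group. Labuschagne \cite{La13} proposed a modified K-method for a different couple, built from Orlicz spaces. To our knowledge, the real interpolation spaces of Kosaki's couples have not been described.

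We address both drawbacks. Let us state the results for the embedding $x\mapsto xD$, where $D$ is the density of $\varphi$ in the semifinite crossed product $\R=M\rtimes_{\sigma^\varphi}\mathbb{R}$. Define
\begin{equation}\label{eq-def}
\mu_t^\varphi(x)=\mu_t\big(x\,1_{(1/2,1]}(D)\big),
\end{equation}
where the right hand side is computed in $\R$. If $\varphi$ is a trace, this is the usual singular value function. In Theorem \ref{thm-real} we prove that \eqref{eq-tracial}, with $\mu^\varphi$ in place of $\mu$, holds for {\it every} faithful normal state, with constants independent of $M$ and $\varphi$. A variant of \eqref{eq-def} does the same for the two-sided embeddings $x\mapsto D^\eta xD^{1-\eta}$.

The second main result of Section \ref{sec:main} is a Marcinkiewicz theorem whose conclusion concerns Haagerup's spaces (Theorem \ref{thm-marc}). Here is a typical case. Suppose that a linear map $T:M\to M$ satisfies
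\begin{equation}\label{eq-weak}
\sup_{t>0}\,t\,\mu_t^\varphi(Tx)\leq A\int_0^\infty\mu_t^\varphi(x)\,dt,\qquad\norm{Tx}_M\leq A\norm{x}_M,
\end{equation}
and that the same estimates hold for $T\otimes\id$ on $(M\otimes M_n,\varphi\otimes\omega)$ for all $n$ and all faithful states $\omega$. Then $T$ is completely bounded on $L^p(M)$ for $1<p<\infty$. On an open range of exponents, weak type estimates of this kind are also necessary (Corollary \ref{cor-iff}). In Section \ref{sec:weak} we show that martingale transforms satisfy the first estimate in \eqref{eq-weak}. We also show that both departures from the tracial statement are forced. The theorem is false if only tracial $\omega$ are used, and martingale transforms fail the estimate if its right hand side is replaced by $A\norm{x}_{L^1(M)}$.

In Section \ref{sec:comparison} we prove that the disagreement between the two methods is not caused by the choice of embedding. If $M$ is not finite and $p\neq2$, then
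\begin{equation}
(jM,M_*)_{\theta,q}\not\cong L^p(M)
\end{equation}
as Banach spaces, for every bounded linear injection $j:M\to M_*$ and all $0<\theta<1$, $1<p,q<\infty$ (Theorem \ref{thm-nogo}). This extends Youn's theorem to all non-Kac compact quantum groups, and from inequivalence of norms to non-isomorphism. For these quantum groups we also find all inclusions between $L^p$ and the spaces $L^{p,q}$ (Corollary \ref{cor-cqg}).

Several of our arguments have precedents. Products of elements of $M$ with functions of $D$ are the basis of \cite{La13}, and Lemma \ref{lem-weak} resembles Cwikel's estimates for $f(x)g(-i\nabla)$ \cite{Cw77}. The trace formulas for layer cake divergences in \cite{LHC25} are close in spirit to Theorem \ref{thm-real}. The auxiliary matrices in Theorem \ref{thm-recovery} act like embezzling states \cite{vDH03}, and the proof of Theorem \ref{thm-nogo} adapts the row and column argument of \cite{HRS03}. See \cite{JX21} for a different failure of the real method, in the category of operator spaces.

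\section{Preliminaries}

\subsection{Haagerup's spaces and Kosaki's embeddings}

For a measurable operator $b$ over a semifinite algebra, $\norm{b}_{p,q}$ is the norm of $t^{1/p}\mu_t(b)$ in $L^q(dt/t)$, and $\norm{b}_p=\norm{b}_{p,p}$. By \cite{FK86},
\begin{equation}\label{eq-mu}
\mu_{s+t}(a+b)\leq\mu_s(a)+\mu_t(b),\quad\mu_{s+t}(ab)\leq\mu_s(a)\mu_t(b),\quad\norm{ab}_1\leq\int_0^\infty\mu_t(a)\mu_t(b)\,dt.
\end{equation}

Let $\varphi$ be a faithful normal state on $M$, with centralizer $M_\varphi$. The following facts can be found in \cite{Te81,HJX10}. The algebra $\R=M\rtimes_{\sigma^\varphi}\mathbb{R}$ carries the dual action $\alpha$ and a trace $\tau$ with $\tau\circ\alpha_s=e^{-s}\tau$. The space $L^p(M)$ consists of the $\tau$-measurable operators $y$ with $\alpha_s(y)=e^{-s/p}y$, and by \cite[Lemma 4.8]{FK86},
\begin{equation}\label{eq-haag}
\mu_t(y)=t^{-\frac1p}\norm{y}_{L^p(M)},\qquad y\in L^p(M),\ p<\infty.
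\end{equation}
The functional $\tr$ identifies $L^1(M)$ with $M_*$, and $\varphi=\tr(D\,\cdot\,)$ for a positive injective $D\in L^1(M)$. A positive $h\in L^1(M)$ is the density of the dual weight of $\tr(h\,\cdot\,)$, so
\begin{equation}\label{eq-dual}
\tau(h^{\frac12}bh^{\frac12})=\tr\Big(h\int_{\mathbb{R}}\alpha_s(b)\,ds\Big)
\end{equation}
for all $b\in\R_+$ such that the integral is bounded.

Put $P_r=1_{(2^{r-1},2^r]}(D)$ for $r\in\mathbb{R}$. Then $\tau(P_r)=2^{-r}$, $\alpha_{s\log2}(P_r)=P_{r+s}$ and $\sum_{k\in\mathbb{Z}}P_k=1$. Applying \eqref{eq-dual} to $b=P_0$ and $b=D^{-1}P_0$, we get
\begin{equation}\label{eq-P0}
\tau(P_0hP_0)=\log2\cdot\tr(h),\qquad\norm{xP_0}_2^2=\varphi(x^*x)
\end{equation}
for $h\in L^1(M)$ and $x\in M$. In particular, $\norm{\xi P_0}_2$ and $\norm{P_0\xi}_2$ are at most $\norm{\xi}_{L^2(M)}$.

Fix $0\leq\eta<1$; the case $\eta=1$ reduces to $\eta=0$ by taking adjoints. Let $p'$ be the conjugate exponent of $p$. The injections $y\mapsto D^{\eta/p'}yD^{(1-\eta)/p'}$ of $L^p(M)$ into $L^1(M)$ turn Haagerup's spaces into a chain
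\[
M\subseteq L^p(\varphi)\subseteq L^1(\varphi).
\]
We write $x_{[p]}\in L^p(M)$ for the operator representing $x\in L^p(\varphi)$. Thus $x_{[p]}=D^{\eta/p}xD^{(1-\eta)/p}$ for $x\in M$. Kosaki's theorem \cite{Ko84} says that $L^p(\varphi)$ is the complex interpolation space $(M,L^1(\varphi))_{1/p}$. The pairing
\[
\la x,z\ra=\tr\big(x_{[p]}z_{[p']}^*\big)
\]
does not depend on $p$. For $1<p<\infty$, an element $x\in L^1(\varphi)$ belongs to $L^p(\varphi)$ with norm at most $B$ if and only if $|\la x,z\ra|\leq B\norm{z}_{L^{p'}(\varphi)}$ for all $z\in M$.

Let $\omega=\Tr(d\,\cdot\,)$ be a faithful state on $M_n$. The objects attached to $\varphi\otimes\omega$ may be taken to be $\R\otimes M_n$, $\tau\otimes\Tr$, $\alpha\otimes\id$ and $D\otimes d$. Then $(x\otimes a)_{[p]}=x_{[p]}\otimes d^{\eta/p}ad^{(1-\eta)/p}$, so the $L^p$-norm of a map $T\otimes\id$ does not depend on $\omega$. We call $T$ {\it completely bounded on $L^p$} if this norm is bounded in $n$.

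The constants implicit in $\lesssim$ and $\approx$ depend only on $\eta$, the exponents and the interpolation parameters. They never depend on the algebra or the state.

\subsection{The real interpolation method}

For a Banach couple $(X_0,X_1)$, let
\[
K(t,x)=\inf\{\norm{x_0}_{X_0}+t\norm{x_1}_{X_1}:x=x_0+x_1\}.
\]
For $0<\theta<1$ and $1\leq q\leq\infty$, the space $(X_0,X_1)_{\theta,q}$ is normed by the norm of $t^{-\theta}K(t,x)$ in $L^q(dt/t)$. An intermediate Banach space $Y$ is of {\it class} $\theta\in[0,1]$ if $K(t,x)\lesssim t^\theta\norm{x}_Y$ on $Y$ and $\norm{x}_Y\lesssim\norm{x}_{X_0}^{1-\theta}\norm{x}_{X_1}^\theta$ on $X_0\cap X_1$. The real and complex interpolation spaces with parameter $\theta$ are of class $\theta$. The {\it reiteration theorem} states that
\[
(Y_0,Y_1)_{\theta,q}=(X_0,X_1)_{(1-\theta)\theta_0+\theta\theta_1,q}
\]
whenever $Y_i$ is of class $\theta_i$ and $\theta_0\neq\theta_1$ \cite[Theorems 3.5.3 and 4.7.1]{BL76}. It applies to the Lorentz spaces over any semifinite algebra, since \eqref{eq-tracial} is valid there.

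\subsection{Compact quantum groups}

For a compact quantum group $\G$ we take $M=L^\infty(\G)$ and the Haar state $\varphi$; see \cite{Ti08}. In a suitable basis, each irreducible unitary representation $u$ has a positive diagonal matrix $Q$ with $\Tr(Q)=\Tr(Q^{-1})$ such that
\begin{equation}\label{eq-cqg}
\sum_ju_{ij}u_{ij}^*=1=\sum_jQ_iQ_j^{-1}u_{ij}^*u_{ij},\qquad\sigma_t^\varphi(u_{ij})=(Q_iQ_j)^{it}u_{ij}.
\end{equation}
The coefficients $u_{ij}$ are nonzero. Together they span a $*$-subalgebra of $M$, on which the counit $u_{ij}\mapsto\delta_{ij}$ is a character. The quantum group is of {\it Kac type} if $\varphi$ is a trace, or equivalently if every $Q$ is the identity.

\section{Singular values and the Marcinkiewicz theorem}\label{sec:main}

To treat all embeddings at once, put $I=\{0\}$ and $E_0=1$ if $\eta=0$, and put $I=\mathbb{Z}$ and $E_k=P_k$ if $\eta>0$. Equip $\N=\bigoplus_{k\in I}\R$ with the trace $\tau_\eta(b)=\sum_k2^{\eta k}\tau(b_k)$. For $x\in L^1(\varphi)$ define
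\begin{equation}\label{eq-Psi}
\Psi(x)=\big((E_kD^{-\eta})\,x_{[1]}\,(D^{\eta-1}P_0)\big)_{k\in I},\qquad\mu_t^\varphi(x)=\mu_t(\Psi(x)).
\end{equation}
For $x\in M$ this is simply $\Psi(x)=(E_kxP_0)_{k\in I}$. By \eqref{eq-P0}, $\Psi$ restricts to a trace preserving $*$-homomorphism on $M_\varphi$, so $\mu^\varphi$ is the usual singular value function there.

Any family $b$ with $b_k=E_kb_kP_0$ has a support of trace at most
\begin{equation}\label{eq-rank}
\sum_{k\in I}2^{\eta k}\min(1,2^{-k})<\infty.
\end{equation}
In particular $\Psi(x)$ is measurable. For $1\leq p<\infty$, let $L^{p,q}(\varphi)$ be the space of all $x\in L^1(\varphi)$ such that
\[
\norm{x}_{L^{p,q}(\varphi)}=\norm{\Psi(x)}_{p,q}<\infty,
\]
and put $L^{\infty,\infty}(\varphi)=M$. By \eqref{eq-rank}, these spaces decrease as $p$ increases.

\begin{lemma}\label{lem-weak}
We have $\norm{\Psi(x)}_{\N}\leq\norm{x}_M$ for $x\in M$, and $\mu_t^\varphi(x)\lesssim t^{-1}\norm{x}_{L^1(\varphi)}$ for $x\in L^1(\varphi)$.
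\end{lemma}

\begin{proof}
The first estimate is clear, and for $\eta=0$ the second follows from \eqref{eq-haag}. Let $\eta>0$ and $\norm{x}_{L^1(\varphi)}=1$. Write $x_{[1]}=\xi\zeta$ with unit vectors $\xi,\zeta\in L^2(M)$, and put
\[
A_k=2^{-\frac{\eta k}{2}}P_k\xi,\qquad B_k=2^{-\frac{\eta k}{2}}\zeta P_0.
\]
Then $\Psi(x)=c_1ABc_2$ for some $c_1,c_2\in\N$ with $\norm{c_1}\norm{c_2}\leq2$.

Let us abbreviate $\tau(1_{(\lambda,\infty)}(|y|))$ to $\tau(|y|>\lambda)$. For real $\beta\neq0$, summing a geometric series under the spectral measure of $|y|$ gives
\begin{equation}\label{eq-geom}
\sum_{k\in\mathbb{Z}}2^{\beta k}\,\tau\big(|y|>\lambda2^{\frac{\beta k}{2}}\big)\leq\frac{\norm{y}_2^2}{(1-2^{-|\beta|})\lambda^2}.
\end{equation}
For $y=\zeta P_0$ and $\beta=\eta$, the left hand side is $\tau_\eta(|B|>\lambda)$. For $y=P_0\xi$ and $\beta=\eta-1$ it is $\tau_\eta(|A|>\lambda)$, because $P_k\xi=2^{k/2}\alpha_{k\log2}(P_0\xi)$. Hence $\mu_t(A)\lesssim t^{-1/2}$ and $\mu_t(B)\lesssim t^{-1/2}$, and we conclude by \eqref{eq-mu}.
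\end{proof}

Next we construct a left inverse of $\Psi$.

\begin{lemma}\label{lem-S}
There is a linear map $S:L^1(\N)+\N\to L^1(\varphi)$ such that
\begin{enumerate}
\item $|\la Sb,z\ra|\leq2\int_0^\infty\mu_t(b)\mu_t^\varphi(z)\,dt$ for all $z\in M$,
\item $S\Psi(x)=x$ for all $x\in L^{1,1}(\varphi)$,
\item $\norm{Sb}_{L^{1,1}(\varphi)}\lesssim\norm{b}_1$ for all $b\in L^1(\N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b_k'=(2^{-k}D)^\eta E_k\,b_k\,P_0D^{1-\eta}$. Then $\mu_t(b')\leq\mu_t(b)$, and $b'\in L^1(\N)$ by \eqref{eq-rank}. So $\zeta_b=\sum_k2^{\eta k}b_k'$ converges in $L^1(\R)$, and we may define $Sb$ by
\begin{equation}\label{eq-S}
\log2\cdot\la Sb,z\ra=\tau(\zeta_bz^*)=\tau_\eta\big(b'\Psi(z)^*\big),\qquad z\in M.
\end{equation}
Now (1) follows from \eqref{eq-mu}. If $b=\Psi(x)\in L^1(\N)$, then $2^{\eta k}b_k'=E_kx_{[1]}P_0$, so $\zeta_b=x_{[1]}P_0$. By \eqref{eq-P0},
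\[
\tau(\zeta_bz^*)=\tau(P_0z^*x_{[1]}P_0)=\log2\cdot\la x,z\ra,
\]
which is (2).

For (3), write $\zeta=\zeta_b$ and $h=\log2\cdot(Sb)_{[1]}$, so that $\tr(hz)=\tau(\zeta z)$ for $z\in M$. Let $G=\sum_{|l|\leq m}P_l$. We claim that
\[
\tau(GhGc)=\int_{\mathbb{R}}\tau\big(\zeta\,\alpha_{-s}(GcG)\big)\,ds=\int_{\mathbb{R}}e^s\,\tau\big(G\alpha_s(\zeta)Gc\big)\,ds,\qquad c\in\R.
\]
For positive $\zeta$ and $c$ this is \eqref{eq-dual}, and the general case follows by linearity. Since $\zeta=\zeta P_0$, we have $\alpha_s(\zeta)P_0=0$ for $|s|\geq\log2$. As $m$ is arbitrary, we obtain
\begin{equation}\label{eq-local}
hP_0=\int_{-\log2}^{\log2}e^s\alpha_s(\zeta)P_0\,ds.
\end{equation}
The maps $e^s\alpha_s$ are isometries of $L^1(\R)$, so $\norm{hP_0}_1\leq2\norm{\zeta}_1\leq2\norm{b}_1$.

Suppose that $b$ is supported on one index $k$. Then \eqref{eq-local} shows that $E_lhP_0=0$ for $|l-k|>1$, so
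\[
\norm{\Psi(Sb)}_1\lesssim\sum_{l\in I}\norm{E_lhP_0}_1\leq6\norm{b}_1.
\]
The general case follows by summing over $k$, since $\Psi S:L^1(\N)\to L^{1,\infty}(\N)$ is continuous by (1) and Lemma \ref{lem-weak}.
\end{proof}

Parts (1) and (2) give the H\"older inequality
\begin{equation}\label{eq-holder}
|\la x,z\ra|\leq2\int_0^\infty\mu_t^\varphi(x)\mu_t^\varphi(z)\,dt,\qquad x\in L^{1,1}(\varphi),\ z\in M.
\end{equation}
In particular $L^{1,1}(\varphi)$ embeds continuously into $L^1(\varphi)$. It is complete, because its image under $\Psi$ is the range of the bounded projection $\Psi S$ on $L^1(\N)$.

\begin{theorem}\label{thm-real}
Let $\varphi$ be any faithful normal state on $M$, and let $1<p<\infty$ and $1\leq q\leq\infty$. Then
\begin{equation}\label{eq-real1}
(M,L^1(\varphi))_{\frac1p,q}=L^{p,q}(\varphi).
\end{equation}
Moreover, if $1\leq p_0<p<p_1\leq\infty$ and $\frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1}$, then
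\begin{equation}\label{eq-real2}
(L^{p_0,p_0}(\varphi),L^{p_1,p_1}(\varphi))_{\theta,q}=L^{p,q}(\varphi).
\end{equation}
In both cases the norms are equivalent, with constants independent of $M$ and $\varphi$.
\end{theorem}

\begin{proof}
Let $K$ be the K-functional of $(M,L^1(\varphi))$. Lemma \ref{lem-weak} gives $\mu_t^\varphi(x)\lesssim K(t^{-1},x)$, which proves the inclusion $\subseteq$ in \eqref{eq-real1}.

Let $1<r<\infty$. Since $L^{r'}(\varphi)$ is of class $1/r'$, the same estimate gives $\mu_t^\varphi(z)\lesssim t^{-1/r'}\norm{z}_{L^{r'}(\varphi)}$. By Lemma \ref{lem-S}(1), $S$ is therefore bounded from $L^{r,1}(\N)$ to $L^r(\varphi)$. Interpolating between two values of $r$ on either side of $p$, and using reiteration, we see that
\[
S:L^{p,q}(\N)\to(M,L^1(\varphi))_{\frac1p,q}
\]
is bounded. Now $x=S\Psi(x)$ gives the reverse inclusion.

For $1<p_0<p_1\leq\infty$, \eqref{eq-real2} follows from \eqref{eq-real1} by reiteration. To include $p_0=1$, it suffices to show that $L^{r,r}(\varphi)$ is of class $1/r'$ for the couple $(L^{1,1}(\varphi),M)$ whenever $1<r<\infty$. Indeed, by reiteration the left hand side of \eqref{eq-real2} then depends only on $p$ and $q$. The multiplicative inequality is immediate from $\mu_t^\varphi(x)\leq\norm{x}_M$. For the K-functional we use an iteration due to Wolff \cite{Wo82}.

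Let $\norm{x}_{L^{r,r}(\varphi)}\leq1$ and $\lambda>0$. Cutting $\Psi(x)$ spectrally at height $\lambda$ and applying $S$, we get $x=u+v$ with
\[
\norm{u}_{L^{1,1}(\varphi)}\lesssim\lambda^{1-r},\qquad\norm{v}_{L^{2r,2r}(\varphi)}\lesssim\lambda^{\frac12}.
\]
We already know that $L^{2r,2r}(\varphi)=(L^{r,r}(\varphi),M)_{1/2,2r}$, so $K(t,v)\lesssim(t\lambda)^{1/2}$ for this couple. Taking $t$ to be a small multiple of $1/\lambda$, we get $v=x'+w$ with $\norm{x'}_{L^{r,r}(\varphi)}\leq1/2$ and $\norm{w}_M\lesssim\lambda$. Repeat the construction with $2x'$ in place of $x$, and sum the resulting geometric series. This gives $x=x_0+x_1$ with $\norm{x_0}_{L^{1,1}(\varphi)}\lesssim\lambda^{1-r}$ and $\norm{x_1}_M\lesssim\lambda$. For any $t>0$, the choice $\lambda=t^{-1/r}$ yields $K(t,x)\lesssim t^{1/r'}$ for the couple $(L^{1,1}(\varphi),M)$.
\end{proof}

For $\eta=0$ the function $\mu^\varphi$ can often be computed without the crossed product.

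\begin{lemma}\label{lem-eigen}
Let $\eta=0$, and let $x=\sum_kx_k$ converge in $L^2(\varphi)$, where $x_k\in M$ and $\sigma_t^\varphi(x_k)=\lambda_k^{it}x_k$. If the intervals $(\lambda_k/2,\lambda_k]$ are disjoint, then $\mu^\varphi(x)$ is the singular value function of $(\sum_kx_k^*x_k)^{1/2}$ with respect to $(M_\varphi,\varphi)$.
\end{lemma}

\begin{proof}
The operators $x_kP_0=1_{(\lambda_k/2,\lambda_k]}(D)x_k$ have orthogonal ranges. Hence $|\Psi(x)|^2=(\sum_kx_k^*x_k)P_0$.
\end{proof}

For this embedding we can also compute the K-functionals of Haagerup's spaces themselves, and locate them in the Lorentz scale. The expression in (1) is an Orlicz quasi-norm of the kind introduced in \cite{La13}. We make no corresponding claim for $\eta>0$.

\begin{proposition}\label{prop-onesided}
Let $\eta=0$.
\begin{enumerate}
\item Let $1\leq p_0<p_1\leq\infty$ and $\gamma=\frac1{p_0}-\frac1{p_1}$. The K-functional of $(L^{p_0}(\varphi),L^{p_1}(\varphi))$ satisfies
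\[
\mu_2(y)\leq K(t,x)\leq8\mu_2(y),\qquad\text{where }y=x_{[p_0]}(1+t^{-1}D^\gamma)^{-1}.
\]
\item For $1<p<\infty$ we have $L^{p,\min(p,2)}(\varphi)\subseteq L^p(\varphi)\subseteq L^{p,\max(p,2)}(\varphi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $x_{[p_0]}=y_0+y_1D^\gamma$ with $y_i\in L^{p_i}(M)$, then $\mu_2(y)\leq\mu_1(y_0)+t\mu_1(y_1)$. The first inequality follows from \eqref{eq-haag}. By the Hahn--Banach theorem, there is $w$ in the unit ball of $L^{p_0'}(M)$ with $\norm{D^\gamma w}_{L^{p_1'}(M)}\leq t$ and $\tr(x_{[p_0]}w)=K(t,x)$. Hence
\[
K(t,x)\leq4\mu_4(x_{[p_0]}w)\leq4\mu_2(y)\,\mu_2(w+t^{-1}D^\gamma w)\leq8\mu_2(y).
\]

(2) The map $\Psi$ is contractive from $M$ to $\R$ and from $L^2(\varphi)$ to $L^2(\R)$. Complex interpolation gives the second inclusion for $p\geq2$. For $p<2$ and $\norm{x}_{L^p(\varphi)}=1$, write $x_{[p]}=a\xi$ with unit vectors $a\in L^s(M)$ and $\xi\in L^2(M)$, where $\frac1s=\frac1p-\frac12$. Then
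\[
t^{\frac1p}\mu_{2t}^\varphi(x)\leq2t^{\frac12}\mu_t(\xi P_0),
\]
so $\norm{x}_{L^{p,2}(\varphi)}\lesssim\norm{\xi P_0}_2\leq1$. The first inclusion follows from the second one for $p'$, together with \eqref{eq-holder}.
\end{proof}

We return to general $\eta$. The key to the Marcinkiewicz theorem is that the real method does see Haagerup's norm after tensoring with a suitable matrix. Let $\omega_n$ be the state on $M_{n+1}$ with density $d_n=\mathrm{diag}(2^{-1},\dots,2^{-n},2^{-n})$. Put
\[
J_n=\sum_{l=1}^ne_{1l}\quad\text{if }\eta=0,\qquad J_n=\sum_{j,l=1}^ne_{jl}\quad\text{if }\eta>0.
\]
Let $\nu_n=\Tr(J_nJ_n^*)$, which is $n$ or $n^2$ respectively, and let $a_{n,p}=d_n^{-\eta/p}J_nd_n^{-(1-\eta)/p}$.

\begin{theorem}\label{thm-recovery}
Let $1<p<\infty$, and put $\rho_n(x)=\nu_n^{-1/p}\norm{x\otimes a_{n,p}}_{L^{p,p}(\varphi\otimes\omega_n)}$.
\begin{enumerate}
\item If $x\in M$, then $\limsup_n\rho_n(x)\lesssim\norm{x}_{L^p(\varphi)}$.
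\item If $x\in L^1(\varphi)$ and $\liminf_n\rho_n(x)<\infty$, then $x\in L^p(\varphi)$ and $\norm{x}_{L^p(\varphi)}\lesssim\liminf_n\rho_n(x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $E_kxP_0=(E_kD^{-\eta/p})x_{[p]}(D^{-(1-\eta)/p}P_0)$, we have
\begin{equation}\label{eq-blocks}
\norm{x}_{L^{p,p}(\varphi)}^p\leq2\sum_{k\in I}\norm{E_kx_{[p]}P_0}_p^p.
\end{equation}
Let us apply this to $x\otimes a_{n,p}$, which is represented by $x_{[p]}\otimes J_n$. On the first $n$ coordinates, the $k$-th dyadic spectral projection of $D\otimes d_n$ is $\sum_jP_{k+j}\otimes e_{jj}$. So for $\eta>0$ the $k$-th block in \eqref{eq-blocks} is the matrix $(P_{k+j}x_{[p]}P_l)_{j,l\leq n}$. The column $(P_{k+j})_j$ and the row $(P_l)_l$ are partial isometries. Hence this block has the same singular values as
\[
y_k=G_kx_{[p]}G_0,\qquad\text{where }G_k=1_{(2^k,2^{k+n}]}(D).
\]
For $\eta=0$ the only block has the singular values of $y_0=x_{[p]}G_0$.

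In both cases $\mu_t(y_k)=0$ for $t\geq\min(1,2^{-k})$, and \eqref{eq-haag} gives
\[
\mu_t(y_k)^p\leq\min\big(2^{n+\eta k}\norm{x}_M^p,\ t^{-1}\norm{x}_{L^p(\varphi)}^p\big).
\]
Put $\ell_k=n+\eta k-\max(k,0)$. Splitting the integral at $t=2^{-n-\eta k}$, we obtain
\[
\norm{y_k}_p^p\leq\min(1,2^{\ell_k})\norm{x}_M^p+\max(\ell_k,0)\norm{x}_{L^p(\varphi)}^p.
\]
If $\eta=0$, there is one term and $\ell_0=n$. If $\eta>0$, then $\ell_k\leq n-\min(\eta,1-\eta)|k|$, so the two coefficients sum to $O(n)$ and $O(n^2)$. In either case,
\[
\rho_n(x)^p\lesssim n^{-1}\norm{x}_M^p+\norm{x}_{L^p(\varphi)}^p.
\]

(2) For $z\in M$ we have $\nu_n\la x,z\ra=\la x\otimes a_{n,p},z\otimes a_{n,p'}\ra$. By \eqref{eq-holder} and part (1) for $p'$,
\[
|\la x,z\ra|\lesssim\liminf_n\rho_n(x)\cdot\norm{z}_{L^{p'}(\varphi)}.\qedhere
\]
\end{proof}

Let $\psi$ be a faithful normal state on a second von Neumann algebra, and let $T:M\to L^1(\psi)$ be linear. For $1\leq p,q\leq\infty$, we say that $T$ is of {\it weak type $(p,q)$} with constant $A$ if
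\begin{equation}
\mu_t^\psi(Tx)\leq A\,t^{-\frac1q}\norm{x}_{L^{p,p}(\varphi)},\qquad x\in M,\ t>0.
\end{equation}
For traces this is the usual notion. We say that $T$ is of {\it stable weak type $(p,p)$} with constant $A$ if, for every faithful state $\omega$ on a matrix algebra, $T\otimes\id$ is of weak type $(p,p)$ with constant $A$ with respect to $\varphi\otimes\omega$ and $\psi\otimes\omega$.

\begin{theorem}\label{thm-marc}
Let $1\leq p_0<p<p_1\leq\infty$ and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$.
\begin{enumerate}
\item If $T$ is of stable weak types $(p_0,p_0)$ and $(p_1,p_1)$ with constant $A$, then $T:L^p(\varphi)\to L^p(\psi)$ is completely bounded, with norm $\lesssim A$.
\item Let $\eta=0$, and let $T$ be of weak types $(p_0,q_0)$ and $(p_1,q_1)$ with constant $A$, where $q_0\neq q_1$. Put $\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$. If $p\leq2\leq q$, then $T:L^p(\varphi)\to L^q(\psi)$ is bounded, with norm $\lesssim A$.
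\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $T$ is of weak types $(p_i,q_i)$ with $q_0\neq q_1$, for any $\eta$. Let $K$ be the K-functional of $(L^{p_0,p_0}(\varphi),L^{p_1,p_1}(\varphi))$. The second space is contained in the first, and $M$ is dense in it by \eqref{eq-real1} and \cite[Theorem 3.4.2]{BL76}. So for $x\in M$ the value $K(t,x)$ can be computed with decompositions inside $M$. By \eqref{eq-mu},
\[
\mu_{2t}^\psi(Tx)\leq A\,t^{-\frac1{q_0}}K\big(t^{\frac1{q_0}-\frac1{q_1}},x\big).
\]
Together with \eqref{eq-real2}, this gives
\begin{equation}\label{eq-lorentz}
\norm{Tx}_{L^{q,r}(\psi)}\lesssim A\norm{x}_{L^{p,r}(\varphi)},\qquad x\in M,\ 1\leq r\leq\infty.
\end{equation}
Part (2) follows from the case $r=2$ and Proposition \ref{prop-onesided}(2).

For (1), apply \eqref{eq-lorentz} with $q=r=p$ to the map $T\otimes\id$ and the element $x\otimes a_{n,p}$. The constant does not depend on $n$, so Theorem \ref{thm-recovery} gives
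\[
\norm{Tx}_{L^p(\psi)}\lesssim\liminf_n\rho_n(Tx)\lesssim A\limsup_n\rho_n(x)\lesssim A\norm{x}_{L^p(\varphi)}.
\]
Every matrix amplification of $T$ satisfies the same hypothesis, hence the same bound.
\end{proof}

\begin{corollary}\label{cor-iff}
Let $U\subseteq(1,\infty)$ be an open interval. The following are equivalent.
\begin{enumerate}
\item $T:L^p(\varphi)\to L^p(\psi)$ is completely bounded for all $p\in U$.
\item $T$ is of stable weak type $(p,p)$ for all $p\in U$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm-marc} gives (2) $\Rightarrow$ (1). Conversely, take $p_0<p<p_1$ in $U$. The maps $T\otimes\id$ are bounded on $L^{p_0}$ and $L^{p_1}$ uniformly in $\omega$. By reiteration and \eqref{eq-real1}, they are uniformly bounded from $L^{p,p}(\varphi\otimes\omega)$ to $L^{p,p}(\psi\otimes\omega)$.
\end{proof}

\section{Applications}

\subsection{Weak type $(1,1)$ inequalities}\label{sec:weak}

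Let $\mathcal{E}_0,\mathcal{E}_1,\dots$ be $\varphi$-preserving conditional expectations onto an increasing sequence of von Neumann subalgebras of $M$. A {\it martingale transform} is a finite sum $T=\sum_{j\geq1}\varepsilon_j(\mathcal{E}_j-\mathcal{E}_{j-1})$ with signs $\varepsilon_j$.

\begin{corollary}\label{cor-mart}
Martingale transforms are of stable weak types $(1,1)$ and $(2,2)$, with a universal constant.
\end{corollary}

\begin{proof}
Each $\mathcal{E}_j$ extends to a $\tau$-preserving conditional expectation of $\R$ onto $\mathcal{E}_j(M)\rtimes\mathbb{R}$ \cite{JX03,HJX10}, and this subalgebra contains every $P_k$. Hence $\Psi(Tx)=\widehat{T}\Psi(x)$ for a martingale transform $\widehat{T}$ on $(\N,\tau_\eta)$. The map $\widehat{T}$ is contractive on $L^2(\N)$. By Randrianantoanina's theorem \cite{Ra02}, it is bounded from $L^1(\N)$ to $L^{1,\infty}(\N)$ with a universal constant. Finally, $T\otimes\id$ is again a martingale transform.
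\end{proof}

Thus the boundedness of martingale transforms on Haagerup's spaces \cite{JX03} follows from Theorem \ref{thm-marc} and duality, just as in the tracial case. The next two examples show that our formulation of weak type is forced. In both, $\eta=0$ and $B(\ell^2)$ carries the state with density $d=\mathrm{diag}(2^{-k})_{k\geq1}$.

\begin{example}
Stability cannot be omitted from Theorem \ref{thm-marc}(1). Consider the complete contraction $T(x)=\sum_kx_{1k}e_{kk}$ on $B(\ell^2)$. Since $2^{-k}|x_{1k}|\leq\norm{x}_{L^1(\varphi)}$, we have
\[
\varphi\big(1_{(s,\infty)}(|Tx|)\big)\leq2s^{-1}\norm{x}_{L^1(\varphi)}.
\]
The range of $T$ is commutative, so $T$ is of weak type $(1,1)$ in the classical sense. However, for $x=\sum_{k\leq n}2^{k/p}e_{1k}$ we have $\norm{x}_{L^p(\varphi)}=n^{1/2}$ and $\norm{Tx}_{L^p(\varphi)}=n^{1/p}$. So $T$ is unbounded on $L^p(\varphi)$ for $p<2$.

Tracial amplifications do not detect this. For $x\in B(\ell^2)\otimes M_n$ and the normalized trace on $M_n$, apply Lemma \ref{lem-eigen} to the diagonals of $x$. It shows that the singular values \eqref{eq-Psi} of $x$ are those of $\sum_ke_{kk}\otimes(\sum_jx_{jk}^*x_{jk})^{1/2}$, and this operator dominates $|(T\otimes\id)(x)|$.
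\end{example}

\begin{example}
In Corollary \ref{cor-mart}, the norm of $L^{1,1}(\varphi)$ cannot be replaced by that of $L^1(\varphi)$. Let $M=L^\infty[0,1]\,\overline{\otimes}\,B(\ell^2)$, with the dyadic filtration on the first factor, and take $\varepsilon_j=(-1)^j$ for $j\leq n$. The element
\[
x=2^n1_{[0,2^{-n})}\otimes y,\qquad y=n^{-\frac12}\sum_{k=1}^n2^ke_{1k},
\]
has norm one in $L^1(\varphi)$. On $I_j=[2^{-j},2^{1-j})$, $1\leq j\leq n$, we have $Tx=c_jy$, where $c_j=\frac13(4(-2)^{j-1}-1)$. Note that $|c_j|\geq2^{j-1}$. So the square function in Lemma \ref{lem-eigen} is at least $2^nn^{-1/2}$ on each of the $n$ projections $1_{I_j}\otimes e_{kk}$ with $j+k=n+1$. Each of them has measure $2^{-n-1}$, and therefore
\[
\sup_{t>0}\,t\,\mu_t^\varphi(Tx)\geq\tfrac12\sqrt{n}.
\]

The same lower bound holds for any quasi-norm which agrees with the weak $L^1$-norm on $M_\varphi$ and does not increase under multiplication by contractions of $M$ on the left and of $M_\varphi$ on the right. Indeed, put $w=\sum_j1_{I_j}\otimes e_{n+1-j,1}$. Then $ww^*$ and $w\,T(x)\,ww^*$ belong to $M_\varphi$, and the latter has weak $L^1$-norm at least $\frac12\sqrt{n}$.
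\end{example}

\subsection{Non-isomorphism of the real and complex interpolation spaces}\label{sec:comparison}

We need three facts from Banach space theory. For $1<p<\infty$, the space $L^p(M)$ has type $\min(p,2)$ \cite{PX03}. The dual of a $C^*$-algebra has cotype $2$ \cite{TJ74}. By Kwapie\'n's theorem, every bounded operator from a space of type $2$ to a space of cotype $2$ factors through a Hilbert space \cite[Chapter 3]{Pi86}.

\begin{theorem}\label{thm-nogo}
Let $M$ be a von Neumann algebra which is not finite. Let $j:M\to M_*$ be any bounded linear injection, and give $jM$ the norm of $M$. If $0<\theta<1$, $1<p,q<\infty$ and $p\neq2$, then $(jM,M_*)_{\theta,q}$ is not isomorphic to $L^p(M)$.
\end{theorem}

\begin{proof}
We will derive a contradiction from the following assumptions: $1<p<2$, $X_1\subseteq X_0$ are Banach spaces, $X_1$ is a quotient of $M$, and $X=(X_0,X_1)_{\theta,q}$ is isomorphic to $L^p(M)$. This covers the case $p<2$ of the theorem. For $p>2$, let $Y$ be the closure of $jM$ in $M_*$. By \cite[Theorems 3.4.2 and 3.7.1]{BL76}, the dual of $(jM,M_*)_{\theta,q}$ is $(M^*,Y^*)_{\theta,q'}$. Here $Y^*\subseteq M^*$ and $Y^*$ is a quotient of $M$, so this case is covered as well.

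Put $\kappa_k(x)=2^{k\theta}K(2^{-k},x)$ for $k\geq0$, and equip $X$ with the equivalent norm $\norm{x}=\norm{\kappa(x)}_{\ell^q}$. Below, $C$ and $c$ are positive constants which may depend on $X$ and on the isomorphism, and $\mathbb{E}$ denotes the average over signs.

{\it Step 1: a matrix in $X$.} Since $M$ is not finite, it contains partial isometries $w_1,w_2,\dots$ with orthogonal ranges and a common initial projection $f\neq0$. Take a unit vector $h=fhf\in L^p(M)$, and let $x_{il}\in X$ be the image of $w_ihw_l^*$. A signed sum of $n$ distinct entries $x_{il}$ has norm at most $C\sqrt{n}$ if they lie in one row or in one column. It has norm at least $cn^{1/p}$ if they lie in distinct rows and distinct columns.

{\it Step 2: a convergent diagonal.} We claim that there are entries $y_1,y_2,\dots$ in distinct rows and distinct columns such that $\kappa(y_i)$ converges to some $v\in\ell^q$, coordinatewise if $q\geq2$ and in norm if $q<2$. For $q\geq2$, take a subsequence of $(x_{ii})$.

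Let $q<2$. Each $\kappa_k$ is a norm, so $\max_i\kappa_k(z_i)\leq\mathbb{E}\,\kappa_k(\sum_i\pm z_i)$. Hence
\begin{equation}\label{eq-max}
\Big\Vert\max_{i\leq n}\kappa(z_i)\Big\Vert_{\ell^q}\leq C\sqrt{n}
\end{equation}
for entries $z_1,\dots,z_n$ of one row or one column. A bounded subset of $\ell^q_+$ which is not relatively compact contains, for some $\delta>0$, a sequence whose terms have norm at least $\delta$ on pairwise disjoint intervals. The maximum of $n$ such terms has norm at least $\delta n^{1/q}$. So \eqref{eq-max} forces $\{\kappa(x_{il}):l\geq1\}$ to be relatively compact for each $i$. Let $v_i$ be its norm limit along a fixed free ultrafilter.

The bound \eqref{eq-max} for columns passes to the $v_i$, so $\{v_i\}$ is relatively compact too. Choose $l_1<l_2<\cdots$ with $\norm{\kappa(x_{il_i})-v_i}_{\ell^q}\leq1/i$. A subsequence of $(x_{il_i})$ proves the claim.

{\it Step 3: splitting.} For $x\in X$ and $m\geq0$, choose $x=a_m(x)+b_m(x)$ with
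\[
\norm{a_m(x)}_{X_0}+2^{-m}\norm{b_m(x)}_{X_1}\leq2K(2^{-m},x).
\]
Since $K(t,x)$ increases and $K(t,x)/t$ decreases in $t$, we have $\kappa_k(a_m(x))\leq3\kappa_k(x)$ for all $k$. For the same reason, if $m<m'$, the element $z=a_m(x)-a_{m'}(x)=b_{m'}(x)-b_m(x)$ satisfies
\[
\kappa_k(z)\leq4\cdot2^{(k-m)\theta}\kappa_m(x),\qquad\kappa_k(z)\leq4\cdot2^{(m'-k)(1-\theta)}\kappa_{m'}(x).
\]
Use these two bounds for $k<m$ and $k>m'$ respectively, and $\kappa_k(z)\leq6\kappa_k(x)$ in between. This gives
\begin{equation}\label{eq-split}
\norm{a_m(x)-a_{m'}(x)}\leq C\norm{\kappa(x)1_{[m,m']}}_{\ell^q}.
\end{equation}
The same argument applies to $m'=\infty$ if we put $a_\infty(x)=0$.

Choose $m_i\to\infty$ such that $\norm{(\kappa(y_i)-v)1_{[0,m_i]}}_{\ell^q}\to0$, taking $m_i=\infty$ if $q<2$. Put $r_i=a_{m_i}(y_i)$. If $q<2$, then $r_i=0$. If $q\geq2$, the sequences $\kappa(r_i)$ are bounded in $\ell^q$ and tend to zero coordinatewise. After passing to a subsequence, they are within $2^{-i}$ of disjointly supported sequences. In both cases, any signed sum of $n$ of the $r_i$ has norm at most $C\sqrt{n}$.

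{\it Step 4: the contradiction.} Given $\varepsilon>0$, fix $m$ with $\norm{v1_{[m,\infty)}}_{\ell^q}\leq\varepsilon$, and write
\[
y_i=b_m(y_i)+\big(a_m(y_i)-r_i\big)+r_i.
\]
By \eqref{eq-split}, the middle term has norm at most $C\varepsilon$ for large $i$. The first terms are bounded in $X_1$, so they are the images of a bounded sequence under the composition $M\to X_1\to X$. This composition factors through a Hilbert space, because its adjoint maps the type $2$ space $X^*$ into the cotype $2$ space $M^*$. Since $X$ has type $p$, summing over $n$ large indices gives
\[
cn^{\frac1p}\leq\mathbb{E}\Big\Vert\sum_i\pm y_i\Big\Vert\leq C_\varepsilon\sqrt{n}+C\varepsilon n^{\frac1p}+C\sqrt{n},
\]
where only $C_\varepsilon$ depends on $\varepsilon$. This is impossible for small $\varepsilon$ and large $n$.
\end{proof}

Let us finally specialize to compact quantum groups, with the embedding $\eta=0$ used in \cite{Yo21}. We write $L^p(\G)$ and $L^{p,q}(\G)$ for the spaces attached to the Haar state.

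\begin{corollary}\label{cor-cqg}
Let $\G$ be a compact quantum group, and let $1<p<\infty$, $p\neq2$ and $1\leq q\leq\infty$.
\begin{enumerate}
\item The Banach spaces $L^p(\G)$ and $L^{p,p}(\G)$ are isomorphic if and only if $\G$ is of Kac type.
\item Suppose that $\G$ is not of Kac type. Then $L^p(\G)\subseteq L^{p,q}(\G)$ if and only if $q\geq\max(p,2)$, and $L^{p,q}(\G)\subseteq L^p(\G)$ if and only if $q\leq\min(p,2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the Kac case the two spaces coincide. Otherwise, take an irreducible representation $u$ with $Q\neq1$, and let $Q_1>1$ be the largest entry of $Q$. If $M$ were finite, it would have a faithful tracial state $\tau_0$. Then \eqref{eq-cqg} would give $\sum_j(Q_1Q_j^{-1}-1)\tau_0(u_{1j}^*u_{1j})=0$, which is impossible. So (1) follows from Theorems \ref{thm-real} and \ref{thm-nogo}.

The conditions in (2) are sufficient by Proposition \ref{prop-onesided}. Conversely, suppose that $L^p(\G)\subseteq L^{p,q}(\G)$. The inclusion is bounded by the closed graph theorem. Let $a$ be a power of $u_{11}$ with $\sigma_t^\varphi(a)=\lambda^{it}a$ and $\lambda\geq2$. No power of $a$ vanishes, since the counit maps $a$ to $1$. Let $a^k=w_k|a^k|$ be the polar decomposition. The range projections $w_kw_k^*\in M_\varphi$ decrease. Fix $n$, and put $f=w_nw_n^*$ and $v_k=fw_k$ for $k\leq n$. Then
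\[
v_kv_k^*=f\neq0,\qquad\sigma_t^\varphi(v_k)=\lambda^{ikt}v_k,\qquad\varphi(v_k^*v_k)=\lambda^{-k}\varphi(f).
\]

As $n$ is arbitrary, $M_\varphi$ is infinite dimensional. So it contains an infinite sequence of nonzero orthogonal projections, each of measure at most half that of the previous one. On their span both norms are the classical ones, which forces $q\geq p$.

Now let $p<2$, and put $x=\sum_{k\leq n}\lambda^{k/p}v_k$. By Lemma \ref{lem-eigen}, $\mu_t^\varphi(x)\geq\lambda^{k/p}$ for $t<\lambda^{-k}\varphi(f)$. Hence $\norm{x}_{L^{p,q}(\G)}\gtrsim\varphi(f)^{1/p}n^{1/q}$. On the other hand $x_{[p]}=D^{1/p}f\sum_kv_k$, so H\"older's inequality gives
\[
\norm{x}_{L^p(\G)}\leq\varphi(f)^{\frac1p-\frac12}\Big\Vert D^{\frac12}\sum_{k\leq n}v_k\Big\Vert_{L^2(M)}=\varphi(f)^{\frac1p}\sqrt{n}.
\]
Therefore $q\geq2$.

Finally, suppose that $L^{p,q}(\G)\subseteq L^p(\G)$. Then $S$ is bounded from $L^{p,q}(\R)$ to $L^p(\G)$. By \eqref{eq-S} and the duality of tracial Lorentz spaces, $\norm{z}_{L^{p',q'}(\G)}$ is at most a constant multiple of $\norm{z}_{L^{p'}(\G)}$ for $z\in M$. The previous case gives $q'\geq\max(p',2)$, that is, $q\leq\min(p,2)$.
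\end{proof}

\end{document}
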